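\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\def\F{{\mathbb{F}}}
\def\poly{{\mathrm{poly}}}
\def\B{{\{0,1\}}}

\begin{document}

\title{Capacity achieving two-write WOM codes\\ using linear dependencies in the message}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shpilka's theorem that explicit binary two-write
Write-Once-Memory (WOM) codes attain rate $H(p)+1-p-\epsilon$, with efficient
encoding and decoding in logarithmic space.

The only algebraic fact that the proof needs is that $k+1$ vectors in $\F_2^k$
are linearly dependent. We apply it to pieces of the message itself. Each block
of memory records one dependency, which allows the encoder to forget one piece,
and the decoder recovers the forgotten pieces by XOR. No ensemble of codes, hash
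family, spread or extension field is involved. The running time is
$n\cdot\poly(1/\epsilon)$, already for block length $n=\poly(1/\epsilon)$.
\end{abstract}

\section{Introduction}

A write-once memory consists of cells that start at $0$ and may be raised to
$1$, but never lowered. Rivest and Shamir \cite{RS82} discovered that such a
memory can be reused, so that over several rounds it stores more bits than it
has cells. We consider two rounds. For $w,y\in\B^n$, write $w\le y$ if every
$1$ of $w$ is also a $1$ of $y$.

\begin{definition}
A two-write WOM code of length $n$, with message sets $\Omega_1$ and $\Omega_2$,
is given by encoders $E_1,E_2$ and decoders $D_1,D_2$ with the following
property. For all $x_1\in\Omega_1$ and $x_2\in\Omega_2$, the $n$-bit words
$w=E_1(x_1)$ and $y=E_2(w,x_2)$ satisfy
$$D_1(w)=x_1,\qquad w\le y,\qquad D_2(y)=x_2 .$$
Its rate is $(\log|\Omega_1|+\log|\Omega_2|)/n$.
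\end{definition}

The capacity for two writes is $\max_p\,(H(p)+1-p)=\log 3$, with the maximum at
$p=1/3$ \cite{RS82,Hee85}. The first round can store about $H(p)n$ bits by
raising $pn$ cells. The difficulty is to store nearly one bit in each remaining
cell during the second round, when the decoder does not know which cells
remained.

Shpilka \cite{Shp13} solved this problem with an explicit and efficient
construction based on the Wozencraft ensemble. Later constructions use universal
hashing \cite{Shp14} or, if a small probability of failure is allowed, polar
codes \cite{BS13}. The simplest earlier proof that we know is due to Chee, Kiah,
Vardy and Yaakobi \cite{CKVY20}. It is based on spreads in projective geometry.

\subsection{Our results}

We give a new proof of the main theorem of \cite{Shp13}. The original statement
allows length $n(1+o(1))$, and our codes have length exactly $n$.

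\begin{theorem}\label{thm:main}
Let $\epsilon>0$, $0<p<1$ and $c>0$. For all $n$ above some threshold
$N(\epsilon,p,c)$, one can explicitly construct a two-write WOM code of length
$n$ whose rate is at least $H(p)+1-p-\epsilon$. Encoding takes time
$n^{c+1}\cdot\poly(c\log n)$, decoding takes time $n\cdot\poly(c\log n)$, and
both use space $O(\log n)$.
\end{theorem}

It follows by choosing the parameter $m$ in the next theorem.

\begin{theorem}\label{thm:code}
Let $0<p<1$, and let $m\ge4$ and $n\ge m^3$ be integers. There is an explicit
two-write WOM code of length $n$ and rate at least
$$H(p)+1-p-\frac{3\log m+5}{m}.$$
Encoding takes time $O(nm^2)$, decoding takes time $O(nm)$, and both use space
$O(m^2+\log n)$.
\end{theorem}

In particular, length $\poly(1/\epsilon)$ suffices for polynomial running time,
whereas \cite{Shp13} needs length exponential in $1/\epsilon$. Beyond
Theorem~\ref{thm:main}, the abstract of \cite{Shp13} states the bounds for
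$c=1$, including the space bound, at the specific length
$(1/\epsilon)^{O(1/p\epsilon)}$. We recover this refinement too, by a small
variation of our code (Theorem~\ref{thm:space}).

\subsection{Is the proof simpler?}

The proofs in \cite{Shp13,Shp14,CKVY20} have two stages. They first use the
arithmetic of an extension field to obtain exponentially many linear maps or
subspaces that are in general position with respect to one another. They then
turn this family into a code. Our proof has no first stage. It works with a
single list of binary vectors, and it requires \emph{no property at all} of this
list. There is therefore no family to construct, analyze, search or index. The
decoder only adds vectors, and correctness amounts to checking that one step can
be undone.

Our gain over \cite{CKVY20} is in the argument and not in the parameters. For a
given gap to capacity their codes are shorter than ours, as they need only one
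block.

\subsection{Organization}

Section~\ref{sec:earlier} recalls the two closest constructions and what we take
from them. Section~\ref{sec:method} explains the new idea.
Section~\ref{sec:construction} is self-contained and proves
Theorems~\ref{thm:code} and~\ref{thm:main}. Section~\ref{sec:space} contains the
refinement mentioned above, and is not needed for either theorem.

\subsection{Notation}

Logarithms are binary, $H$ is the binary entropy function, $[m]=\{1,\dots,m\}$,
and $\circ$ denotes concatenation. An empty sum of vectors is $0$. Algorithms
have random access to a read-only input and a write-only output, and space
refers to their work space. Operations on $O(\log n)$-bit addresses take unit
time. As in \cite{Shp13}, the decoder knows which round it is reading. All
implied constants are absolute.

\section{The constructions of \cite{Shp13,CKVY20}}\label{sec:earlier}

Consider a block of $m$ cells in which the first round raised a set $S$ of $s$
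cells.

Shpilka builds on the coset coding of \cite{CGM86,YKSVW10}. The second message
is the syndrome $Ay$ of the stored word $y$, so every message can be written if
the columns of $A$ outside $S$ have full row rank. He shows that for each $S$
almost all matrices in the Wozencraft ensemble have this property. By a union
bound one matrix serves many blocks. The encoder finds it by exhaustive search
and records its name in cells reserved for this purpose.

Chee et al.\ use the cooling codes of \cite{CEKV18}. For $s+1\le m/2$ they take
a partial spread, that is, a family of subspaces of $\F_2^m$ any two of which
meet only in $0$. It has $2^{m-s-1}$ members of dimension $s+1$, and each
message names one of them. By counting dimensions, this subspace contains a
nonzero vector that vanishes on $S$, and the encoder writes the complement of
that vector. The decoder finds the unique subspace containing the vector. The
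spread and the algorithms for it come from multiplication and division in
extension fields, by a method that \cite{CEKV18} credits to Dumer.

Our first round is the usual one, going back to \cite{RS82}. From \cite{Shp13}
we take the layout, namely many short blocks followed by a few reserved cells.
From \cite{CEKV18,CKVY20} we take the idea of writing the complement of a
nonzero solution to a homogeneous linear system, which exists whatever the rank
of the system. The step that is new, as far as we know, is to take the
coefficients of the system directly from the message and to exchange one column
after each block.

\section{Our method}\label{sec:method}

Suppose that we hold a list of $m$ vectors $r_1,\dots,r_m\in\F_2^k$, one for
each cell of a block, and that $k+1$ of the cells are still $0$. The vectors of
these cells are dependent, so some nonempty set $U$ of these cells has
$\sum_{j\in U}r_j=0$. We raise every cell outside $U$. Anyone who looks at the
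block now sees $U$, and can compute any one vector of the dependency from the
others. Thus one place in the list has become free, and we fill it with $k$ new
message bits.

For example, let $m=5$ and $k=3$, let the list be $(100,111,010,001,110)$, and
let the block contain $01000$. Since $r_1+r_3+r_5=0$, we change the block to
$01010$ and overwrite $r_1$ with three new bits. A decoder who holds the new
list sees zeros in cells $1,3,5$. It reads the three bits from $r_1$, and then
restores the old $r_1$ as $r_3+r_5$.

We have stored $k$ bits using $k+1$ available cells, and we again hold a list of
$m$ vectors. We can therefore repeat the step on the next block. Only the last
list must be written down, and the decoder works backwards from
it.\footnote{The single step is in the spirit of the Steinitz exchange lemma,
and absorbing a long message into a state of fixed size is familiar from the
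Merkle--Damg{\aa}rd iteration. Blocks are also chained in the stuck-at codes of
\cite{CGY24}, where each block carries a pointer to the next and the matrices
are pseudorandom.}

\section{Capacity achieving $2$-write WOM codes}\label{sec:construction}

\subsection{The construction}

Given $p$, $m$ and $n$ as in Theorem~\ref{thm:code}, set
$$s=\lfloor pm\rfloor,\qquad k=m-s-1\ge0,\qquad L=\lfloor n/m\rfloor-m .$$
Divide the memory into $L$ blocks of $m$ cells, followed by a \emph{tail}. The
tail has between $m^2$ and $m^2+m$ cells.

\paragraph{Step I.}
The first message is a sequence of sets $S_1,\dots,S_L\subseteq[m]$, each of
size $s$. In block $i$ raise the cells of $S_i$, and leave the tail untouched.
The decoder reads the sets off the blocks.\footnote{As in \cite{Shp13}, first
messages are given as sets. Enumerative coding \cite{Cov73} converts between
such a set and its index in time $\poly(m)$ and space $O(m)$.}

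\paragraph{Step II.}
The second message is a string $x_L\circ\dots\circ x_1$ with $x_i\in\F_2^k$.
Start with the list $r_1=\dots=r_m=0\in\F_2^k$. For $i=1,\dots,L$:
\begin{enumerate}
\item Find a nonempty set $U_i\subseteq[m]\setminus S_i$ with
$\sum_{\ell\in U_i}r_\ell=0$.
\item In block $i$, set every cell outside $U_i$ to $1$.
\item For $j=\min U_i$, replace $r_j$ by $x_i$.
\end{enumerate}
Finally, write the $mk$ bits of the list in the tail.

\paragraph{Decoding Step II.}
Read the list from the tail. For $i=L,\dots,1$, let $U$ be the set of zeros of
block $i$ and let $j=\min U$. Output $r_j$, and then replace it by
$\sum_{\ell\in U\setminus\{j\}}r_\ell$.

\subsection{Analysis}

\paragraph{Correctness.}
The set $U_i$ exists because the $k+1$ vectors $r_\ell\in\F_2^k$ with
$\ell\notin S_i$ are linearly dependent. No cell of a block is lowered and the
tail is written only once, so the second write is legal. Since $U_i$ is disjoint
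from $S_i$, the set of zeros of block $i$ is exactly $U_i$.

Let $R_i$ be the encoder's list after $i$ iterations. The decoder starts with
$R_L$. Suppose that it holds $R_i$ on reaching block $i$, and let $j=\min U_i$.
Entry $j$ of $R_i$ is $x_i$, so the output is correct. The list $R_{i-1}$ agrees
with $R_i$ outside entry $j$, and by the choice of $U_i$ its entry $j$ is the
sum of its entries in $U_i\setminus\{j\}$. Hence the replacement turns $R_i$
into $R_{i-1}$. By induction the decoder outputs $x_L,\dots,x_1$.

\paragraph{Rate.}
We use the standard bound $\binom ms\ge 2^{mH(s/m)}/(m+1)$
\cite[Chapter~11]{CT06}. As $H$ is concave with $H(0)=0$, and $0\le p-s/m<1/m$,
we have $H(p)\le H(s/m)+H(1/m)$. Also $mH(1/m)\le\log(em)$. For $m\ge4$ this
gives
$$\log\binom ms\ \ge\ mH(p)-\log\big(em(m+1)\big)\ \ge\ mH(p)-3\log m .$$
Since $k\ge(1-p)m-1$, the rate of one block is
$$\rho=\frac{\log\binom ms+k}{m}\ \ge\ H(p)+1-p-\frac{3\log m+1}{m}.$$
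The tail takes up a fraction at most $(m^2+m)/n\le 2/m$ of the memory, and
$\rho\le2$. The rate of the code is therefore at least $\rho-4/m$, as claimed.

\paragraph{Complexity.}
Step I only copies its input. In Step II the encoder finds each $U_i$ by
Gaussian elimination on a $k\times(k+1)$ binary matrix, in time $O(m^3)$. The
decoder adds at most $m$ vectors per block, in time $O(m^2)$. There are at most
$n/m$ blocks, so the total times are $O(nm^2)$ and $O(nm)$. The work space holds
the list, one matrix, one block and a few counters, which is $O(m^2+\log n)$
bits. This proves Theorem~\ref{thm:code}.

\bigskip

For Theorem~\ref{thm:main}, let $m\ge4$ be the least integer with
$(3\log m+5)/m\le\epsilon$, and let $N=\max(2^{m^2},2^{m/c})$. If $n>N$ then
$n\ge m^3$, $m\le c\log n$ and $m^2\le\log n$. The code of
Theorem~\ref{thm:code} then has the required rate, and both of its algorithms
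run in time $n\cdot\poly(c\log n)$ and space $O(\log n)$. \qed

\section{Logarithmic space at shorter lengths}\label{sec:space}

The threshold $2^{m^2}$ arises only because the algorithms keep the whole list
in their work space. To avoid this, the encoder can keep pointers into the
message, and the decoder can treat one coordinate at a time. We also group the
cells into symbols of about $\log m$ bits, so that fewer pointers are needed.
This is the only place where a field other than $\F_2$ is used.

\begin{theorem}\label{thm:space}
For $0<\epsilon\le1/2$ there is $m=O(\frac1\epsilon\log\frac1\epsilon)$ such
that the rate and time bounds of Theorem~\ref{thm:main} hold for all
$n\ge\max(m^4,2^{m/c})$, with space $O((1+c)\log n)$. For $c\le1$ this threshold
is $(1/\epsilon)^{O(1/(c\epsilon))}$.
\end{theorem}

\begin{proof}
Let $b\ge2$ be the least integer for which $m=b2^b$ satisfies
$(4\log m+7)/m\le\epsilon$. Consecutive values of $b2^b$ differ by a factor of
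at most $3$, so $m=O(\frac1\epsilon\log\frac1\epsilon)$. Define $s$ and $k$ as
before, and put $g=2^b$, $h=\lfloor k/b\rfloor$ and $K=\F_{2^b}$. An irreducible
polynomial defining $K$ is found by trial division in time $\poly(m)$ and space
$O(b)$. We read a word $u\in\F_2^m$ as $(u_1,\dots,u_g)\in K^g$.

Take the code of Section~\ref{sec:construction} of length $m^3$, and change
Step II as follows. The pieces $x_i$ lie in $K^h$, and the list is
$r_1,\dots,r_g\in K^h$. The condition $\sum_\ell u_\ell r_\ell=0$ consists of
$bh\le k$ homogeneous $\F_2$-linear equations in the bits of $u$. It thus has a
nonzero solution $u$ supported on the $k+1$ cells outside $S_i$. The encoder
writes the complement of $u$ in block $i$, and replaces $r_j$ by $x_i$ for the
least $j$ with $u_j\ne0$. The decoder undoes this by setting
\begin{equation}\label{eq:undo}
r_j\leftarrow u_j^{-1}\sum_{\ell\ne j}u_\ell r_\ell ,
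\end{equation}
and the same induction proves correctness.

Fill the memory with $\lfloor n/m^3\rfloor$ independent copies of this code.
Rounding $k$ down to $bh$ costs fewer than $\log m$ bits per block. Fewer than
$m^3\le n/m$ cells are left over, which costs at most $2/m$ in rate. The total
gap to $H(p)+1-p$ is at most $(4\log m+7)/m\le\epsilon$.

Every entry of the list is $0$ or one of the $L<m^2$ pieces of the current copy,
which the encoder can read from its input. The encoder stores only their
indices, using $O(g\log m)=O(gb)=O(m)$ bits, and finds $u$ by trying all
candidates. This takes time $n2^m\poly(m)$ in total and space $O(m+\log n)$.

Rule \eqref{eq:undo} acts separately on each of the $h$ coordinates. The decoder
therefore makes $h$ backward passes over each copy. In pass $t$ it keeps only
coordinate $t$ of the $g$ vectors, which is $m$ bits, and outputs coordinate $t$
of $x_L,\dots,x_1$. We number the message bits in the order in which they are
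output. This takes time $n\cdot\poly(m)$ and space $O(m+\log n)$. Since
$m\le c\log n$, all the stated bounds follow.
\end{proof}

\begin{thebibliography}{YKSVW10}

\bibitem[BS13]{BS13}
D.~Burshtein and A.~Strugatski.
Polar write once memory codes.
\emph{IEEE Trans. Inform. Theory}, 59(8), 2013. arXiv:1207.0782.

\bibitem[CEKV18]{CEKV18}
Y.~M. Chee, T.~Etzion, H.~M. Kiah, and A.~Vardy.
Cooling codes: thermal-management coding for high-performance interconnects.
\emph{IEEE Trans. Inform. Theory}, 64(4), 2018. arXiv:1701.07872.

\bibitem[CGM86]{CGM86}
G.~D. Cohen, P.~Godlewski, and F.~Merkx.
Linear binary code for write-once memories.
\emph{IEEE Trans. Inform. Theory}, 32(5):697--700, 1986.

\bibitem[CGY24]{CGY24}
R.~Con, R.~Gabrys, and E.~Yaakobi.
One code fits all: strong stuck-at codes for versatile memory encoding.
arXiv:2403.19061, 2024.

\bibitem[CKVY20]{CKVY20}
Y.~M. Chee, H.~M. Kiah, A.~Vardy, and E.~Yaakobi.
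Explicit and efficient WOM codes of finite length.
\emph{IEEE Trans. Inform. Theory}, 66(5):2669--2682, 2020.

\bibitem[Cov73]{Cov73}
T.~M. Cover.
Enumerative source encoding.
\emph{IEEE Trans. Inform. Theory}, 19(1):73--77, 1973.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[Hee85]{Hee85}
C.~Heegard.
On the capacity of permanent memory.
\emph{IEEE Trans. Inform. Theory}, 31(1):34--42, 1985.

\bibitem[RS82]{RS82}
R.~L. Rivest and A.~Shamir.
How to reuse a ``write-once'' memory.
\emph{Information and Control}, 55:1--19, 1982.

\bibitem[Shp13]{Shp13}
A.~Shpilka.
New constructions of WOM codes using the Wozencraft ensemble.
\emph{IEEE Trans. Inform. Theory}, 59(7), 2013. arXiv:1110.6590.

\bibitem[Shp14]{Shp14}
A.~Shpilka.
Capacity achieving multiwrite WOM codes.
\emph{IEEE Trans. Inform. Theory}, 60(3), 2014. arXiv:1209.1128.

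\bibitem[YKSVW10]{YKSVW10}
E.~Yaakobi, S.~Kayser, P.~H. Siegel, A.~Vardy, and J.~K. Wolf.
Efficient two-write WOM-codes.
In \emph{IEEE Information Theory Workshop}, Dublin, 2010.

\end{thebibliography}

\end{document}
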